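\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Embedding conditions for finitely generated regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every countable algebra over a countable field is contained in a simple von Neumann regular algebra which is generated, as a ring, by two elements. We then determine when such an overring can be given effectively. For a finitely generated algebra $A$ over a finite field $K$, the following are equivalent: (1) $A$ has a faithful module with decidable first-order theory. (2) $A$ embeds in a two-generated simple regular algebra with solvable word problem. (3) $A$ embeds in a recursively presented simple regular algebra. (4) $A$ embeds in a computable regular algebra. The finitely presented simple algebra $L_K(1,2)\otimes L_K(1,2)$ violates these conditions, so the Boone--Higman theorem is false for regular rings. We end by deciding which tensor products of Leavitt path algebras satisfy them, and by showing that the obstruction disappears from (3) when simplicity is dropped.
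\end{abstract}

\bigskip

The subject of this article is the question of what finite generation forces upon a von Neumann regular algebra. For Leavitt path algebras it forces a great deal. Abrams and Rangaswamy \cite{AR} showed that $L_K(E)$ is regular exactly when $E$ is acyclic, and that it is then locally matricial. So a finitely generated regular Leavitt path algebra is finite dimensional. We show that in general, over a countable field, finite generation places no restriction at all on the countable subalgebras: each countable algebra lies in a simple regular ring with two generators (Theorem~\ref{twogen}). The tool is Lemma~\ref{key}, which makes a given noncommutative polynomial regular by imposing finitely many linear equations on its variable.

The one restriction that does survive concerns algorithms. A finitely generated group has solvable word problem if and only if it embeds in a recursively presented simple group \cite{BH}, which can be taken to be finitely generated \cite{T}, and according to the recent preprint \cite{O2} even finitely presented. Our main result, Theorem~\ref{main}, identifies the corresponding statement for regular algebras over a finite field. The word problem has to be replaced by a stronger requirement, namely the existence of a faithful module with decidable theory. Proposition~\ref{machine} shows that this requirement really is stronger, and Corollary~\ref{tensor} translates it into graph-theoretic terms for tensor products of Leavitt path algebras.

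It is classical that an algebra over a field embeds in some regular algebra (see \cite[Section 4]{Be}), and that a countable ring embeds in some two-generated ring \cite{OVW}. The difficulty lies in doing both at once, since the quasi-inverse of every polynomial in the generators must again be a polynomial in the generators. This is far more demanding than generation in the sense of the free regular rings of \cite{GMM}, where taking a quasi-inverse counts as an operation. The closest earlier result that we know is the two-generated infinite dimensional division algebra of \cite{O1}. It is a finitely generated regular algebra, but of course all its subalgebras are domains.

\medskip

We first fix terminology. Throughout, $K$ is a countable field. Algebras are nonzero and unital, as are embeddings. A ring is \emph{regular} if each element $a$ has a \emph{quasi-inverse}, that is, an element $b$ with $aba=a$. In a regular ring every finitely generated one-sided ideal is generated by an idempotent, and every rectangular matrix $C$ has a quasi-inverse \cite[Chapter 1]{G}. We write $C^+$ for any one of these. A ring is \emph{purely infinite simple} if it is not a division ring and each nonzero $u$ satisfies $aub=1$ for some $a,b$.

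The Leavitt path algebra $L_K(E)$ is defined as in \cite{AR}. In particular $L_K(1,2)$ is generated by $e_1,e_2,e_1^*,e_2^*$, subject to $e_i^*e_j=\delta_{ij}$ and $e_1e_1^*+e_2e_2^*=1$.

In statements about algorithms $K$ will be finite. An algebra is \emph{computable} if its elements can be named by natural numbers so that the operations, and the test for equality, are carried out by algorithms. For a finitely generated algebra this means that the word problem is solvable. An algebra is \emph{recursively presented} if it has a presentation on at most countably many generators with a recursively enumerable set of relations. We use the following well-known fact twice.
\begin{equation}\label{kuz}
\text{A recursively presented simple algebra is computable.}
\end{equation}
Indeed, given $u$, one lists the consequences of the relations until either $u=0$ or an equation $\sum a_iub_i=1$ appears.

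\begin{definition}\label{system}
A \emph{system} is a nonzero $K$-vector space $M$ with a countable family of linear operators, in other words a module over a free algebra. A \emph{pp subspace} of $M^k$ is a subspace of the form
\[
\{x\in M^k \mid Bx=Cy \text{ for some } y\in M^l\},
\]
where $B$ and $C$ are matrices over the free algebra. We call $(B,C)$ a \emph{formula} for this subspace. We denote by $D(M)$ the algebra of those linear maps $M\to M$ whose graph is a pp subspace.

When $K$ and the family of operators are finite, $M$ is called \emph{decidable} if some algorithm tells, from their formulas, whether one pp subspace is contained in another. A module over a finitely generated algebra is viewed as a system by means of a finite generating set.
\end{definition}

Products, intersections and projections of pp subspaces are pp subspaces, and their formulas are easily written down. A formula defines in the direct sum $M^{(\N)}$ the direct sum of copies of the subspace that it defines in $M$. So the same inclusions hold in $M$ and in $M^{(\N)}$, and $D(M)=D(M^{(\N)})$.

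If the first-order theory of $M$ is decidable, then $M$ is decidable. Conversely, if $M$ is decidable then so is the theory of $M^{(\N)}$. This follows from the Baur--Monk theorem \cite[Chapter 2]{P}, because in $M^{(\N)}$ each index of one pp subspace in another is $1$ or infinite. Thus an algebra has a faithful decidable module precisely when it has a faithful module with decidable theory.

\begin{example}
A finitely generated commutative algebra $A$ over a finite field is a decidable module over itself. Its pp subspaces are submodules of the $A^k$, and Gr\"obner bases compute generators for them and test membership in them.
\end{example}

We now enlarge a system by one operator, chosen as generically as possible. This follows the general pattern of generic expansions in model theory, as in \cite{CP}, but we need no results from that theory.

Let $M_0$ be a countable system, and put $M=M_0^{(\N)}$. Fix pp subspaces $N\subseteq M$ and $G\subseteq M^2$ such that $N\times 0\subseteq G$ and $G$ projects onto the first coordinate. We look for a linear map $\xi\colon M\to M$ which kills $N$ and whose graph lies in $G$. The pp subspaces for the system $M$ will be called \emph{old}, and those for $(M,\xi)$ \emph{new}.

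Elements of $M^k\times G^n$ are written $(x,y,z)$, where $x\in M^k$, $y,z\in M^n$ and $(y_i,z_i)\in G$. We put $\pr(x,y,z)=x$, and we let $\Gamma$ be the set of triples with $z_i=\xi y_i$ for all $i$. An old subspace $U\subseteq M^k\times G^n$ is \emph{independent} if there is no nonzero $\lambda\in K^n$ such that $\sum\lambda_iy_i\in N$ for all $(x,y,z)\in U$.

\begin{lemma}\label{generic}
The map $\xi$ can be chosen with the following property. For every independent old subspace $U\subseteq M^k\times G^n$ and every $\omega\in M^k\times G^n$, there is $u\in U$ with $\omega+u\in\Gamma$. Moreover, $u$ can be found outside any given old subspace $U'\subsetneq U$.
\end{lemma}

\begin{proof}
There are countably many requirements, and we meet them in turn. At each stage $\xi$ is defined on $N+F$ for some finite dimensional $F$, it kills $N$, and its graph lies in $G$. At the start $F=0$.

Consider the requirement given by $U$, $\omega$ and possibly $U'$. Choose $r$ so that $F$ and $\omega$ are supported in the first $r$ summands of $M$. Let $U(M_0)$, $U'(M_0)$, $N(M_0)$ be the subspaces which the corresponding formulas define over $M_0$. Each $(x,y,z)\in U(M_0)$ determines the subspace
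\[
\Big\{\lambda\in K^n \;\Big|\; \sum\lambda_iy_i\in N(M_0)\Big\}.
\]
These subspaces intersect in $0$ by independence. Hence finitely many of them do, say those coming from $u^1,\dots,u^s$. If $U'$ is given, we include among the $u^j$ an element outside $U'(M_0)$.

Let $u\in U$ have components $u^1,\dots,u^s$ in the summands $r+1,\dots,r+s$, and $0$ elsewhere. Then $u\notin U'$. Write $\omega+u=(x,y,z)$. Inspection of these $s$ summands shows that $y_1,\dots,y_n$ are linearly independent modulo $N+F$. So we may extend $\xi$ by setting $\xi y_i=z_i$, and its graph remains in $G$.

Between these steps we add the elements $y$ of $M$ to the domain one at a time. If $\xi y$ is not yet defined, we let it be any $z$ with $(y,z)\in G$.
\end{proof}

For an old subspace $U\subseteq M^k\times G^n$ we put
\[
S(U)=\pr(U\cap\Gamma),\qquad U_0=\{(x,y,z)\in U\mid x=0\}.
\]
Every new subspace is of the form $S(U)$. One finds $U$ effectively by introducing a pair of variables $y_i,z_i$ for each application of $\xi$ in the formula.

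\begin{lemma}\label{decide}
Let $\xi$ be as in Lemma~\ref{generic}.

(1) If $U_0$ is independent, then $S(U)=\pr U$.

(2) If $M_0$ is decidable, then so is $(M,\xi)$. An algorithm for $(M,\xi)$ is obtained effectively from one for $M_0$ and from formulas for $N$ and $G$.
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{generic} to $U_0$ and an arbitrary $\omega\in U$.

For (2), note that independence can be tested, because $K$ is finite. Note also that we may apply an element of $GL_n(K)$ simultaneously to $y$ and $z$ without changing $S(U)$.

We first decide whether $S(U)\subseteq W$ when $W$ is old, by induction on $n$. Suppose that $U$ is independent. If $\pr U\not\subseteq W$, then Lemma~\ref{generic} with $\omega=0$ and $U'=U\cap\pr^{-1}W$ gives $S(U)\not\subseteq W$. So the question is whether $\pr U\subseteq W$, which we can answer. If $U$ is not independent, we may assume that $y_n\in N$ throughout $U$. The condition $z_n=\xi y_n$ then reads $z_n=0$. We impose this equation on $U$ and project away $y_n$ and $z_n$, which lowers $n$.

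Next we decide whether $S\subseteq S(U)$ for an arbitrary new subspace $S$, again by induction on $n$. By the previous paragraph we can test the necessary condition $S\subseteq\pr U$. Suppose that it holds. If $U_0$ is independent, we are finished by (1). Otherwise we may assume that $y_n\in N$ throughout $U_0$. Then for $(x,y,z)\in U$ the vector $\xi y_n$ depends only on $x$. Put
\begin{align*}
\widetilde S&=\{(x,\xi y_n)\mid x\in S,\ (x,y,z)\in U\},\\
\widetilde U&=\{((x,z_n),(y_1,\dots,y_{n-1}),(z_1,\dots,z_{n-1}))\mid (x,y,z)\in U\}.
\end{align*}
The subspace $\widetilde S$ is new, and $\widetilde U\subseteq M^{k+1}\times G^{n-1}$ is old. For $(x,y,z)\in U$ we have $x\in S(U)$ if and only if $(x,\xi y_n)\in S(\widetilde U)$. Hence $S\subseteq S(U)$ if and only if $\widetilde S\subseteq S(\widetilde U)$, and the induction applies.
\end{proof}

Repeated generic expansion leads to algebras of the following kind.

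\begin{definition}\label{rich}
A regular $K$-algebra $R\neq K$ is \emph{rich} if, whenever $\varphi_1,\dots,\varphi_n\in R$ are linearly independent over $K$ and $\psi_1,\dots,\psi_n\in R$ are arbitrary, there exist $h,y_1,\dots,y_n\in R$ with
\[
(\psi_i+h\varphi_i)\,y_j=\delta_{ij}\qquad(1\le i,j\le n).
\]
\end{definition}

\begin{proposition}\label{richprop}
Every countable $K$-algebra $A$ embeds in a countable rich algebra $R$. If $K$ is finite and $A$ is finitely generated with a faithful decidable module, then $R$ can be taken computable.
\end{proposition}

\begin{proof}
Let $M_0$ be a countable faithful $A$-module. For the second assertion we take $M_0$ to be a countable elementary submodule of the given module, so that it is decidable. We form systems $M_{k+1}=(M_k^{(\N)},\xi_k)$ by Lemma~\ref{generic}, for choices of $N$ and $G$ described below. An inclusion between pp subspaces, once true, remains true at all later stages. So we have embeddings
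\[
A\subseteq D(M_0)\subseteq D(M_1)\subseteq\cdots,
\]
and we let $R$ be the union. In describing the steps we write $M$ for the current underlying space.

Steps of the first kind use $G=\{(y,z)\mid y-z\in N\}$, so that $\xi$ is a projection with kernel $N$. Given $a\in D(M_k)$, perform one such step with $N=\ker a$ and another with $N=aM$. Call the resulting operators $\xi'$ and $\xi''$. Define
\[
bv=\xi'y,\qquad\text{where } ay=v-\xi''v.
\]
This is a well defined linear map with pp graph, and $aba=a$. We arrange that every element of $R$ is eventually treated in this way. Then $R$ is regular.

Steps of the second kind use $N=0$ and $G=M^2$, and we perform infinitely many of them. Let $\varphi_i,\psi_i$ be as in Definition~\ref{rich}, and consider such a step taken after all of them have appeared. The image of the column $c=(\psi_i+\xi\varphi_i)_i\colon M\to M^n$ is $S(U)$, where
\[
U=\{(x,y,z)\mid \text{for some } v\in M,\ y_i=\varphi_iv \text{ and } x_i=\psi_iv+z_i \text{ for all } i\}.
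\]
Here $\pr U=M^n$, and $U_0$ is independent because the $\varphi_i$ are. By Lemma~\ref{decide}(1) the map $c$ is surjective, and it remains so later. A quasi-inverse $(y_1,\dots,y_n)$ of $c$ over $R$ is therefore a right inverse, as required. In particular $\xi-\lambda$ is surjective for each $\lambda\in K$, so $R\ne K$.

In the decidable case, Lemma~\ref{decide}(2) shows that the $M_k$ are decidable, uniformly in $k$. We can test whether a formula defines the graph of a map on $M_k$, and whether two formulas define the same map. So the steps can be scheduled effectively, and these formulas serve as names which make $R$ computable.
\end{proof}

With rich algebras available as coefficient rings, we turn to the construction of the two generators.

\subsection*{The Two-Generator Construction}

Let $R$ be a countable rich $K$-algebra. Definition~\ref{rich} with $\psi_i=0$ has two immediate consequences. From $n=1$ we see that each nonzero $\varphi\in R$ satisfies $h\varphi y=1$ for some $h,y$. From $n=2$ we obtain $e_1,e_2,e_1^*,e_2^*\in R$ with $e_i^*e_j=\delta_{ij}$. (The stars are merely notation.) For $j\ge0$ put
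\[
s_j=e_2^{\,j}e_1,\qquad s_j^*=e_1^*(e_2^*)^j,\qquad\text{so that}\qquad s_i^*s_j=\delta_{ij}.
\]
Let $R\langle t\rangle$ be the free product of $R$ and $K[t]$ over $K$. We refer to the elements of $R$ as \emph{constants}.

\begin{definition}
A \emph{condition} is a finite set $\Sigma$ of equations $ct=r$, with $c,r\in R$, which have a common solution $t_0\in R$. We let $R_\Sigma$ be the quotient of $R\langle t\rangle$ by these equations, and $J_\Sigma$ the left ideal of $R$ generated by their coefficients $c$. A constant $\beta$ is \emph{free for} $\Sigma$ if there is $y\in R$ with $\beta y=1$ and $J_\Sigma y=0$.
\end{definition}

The substitution $t\mapsto t_0$ retracts $R_\Sigma$ onto $R$. Free constants are useful for the following reason.
\begin{equation}\label{store}
\begin{gathered}
\text{If $\beta$ is free for $\Sigma$ and $r\in R$, then $\Sigma\cup\{s_0^*\beta t=r\}$ is a condition,}\\
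\text{and $s_1^*\beta$ is free for it.}
\end{gathered}
\end{equation}
Indeed, $t_0+ys_0(r-s_0^*\beta t_0)$ is a solution, and $ys_1$ witnesses the freeness. The next lemma is the heart of the construction.

\begin{lemma}\label{key}
Let $\Sigma$ be a condition, let $\beta$ be free for $\Sigma$, and let $u\in R\langle t\rangle$. Then there are a condition $\Sigma'\supseteq\Sigma$ and integers $\ell\ge 0$, $m\ge1$ with the following properties.

(1) The constant $s_\ell^*\beta$ is free for $\Sigma'$.

(2) There are $P,Q\in GL_m(R_{\Sigma'})$ and $v,\pi\in M_m(R)$, with $\pi$ idempotent, such that the matrix $p=P\diag(u,1,\dots,1)\,Q$ satisfies $vp=\pi$ and $p\pi=p$ over $R_{\Sigma'}$.
\end{lemma}

\begin{proof}
We begin with Higman's linearization trick (see \cite{C}). Elementary operations change
\[
\begin{pmatrix} f+gh&0\\0&1\end{pmatrix}\quad\text{into}\quad\begin{pmatrix} f&-g\\h&1\end{pmatrix}.
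\]
Repeating this, we bring $\diag(u,1,\dots,1)$, for some size $m$, to the form
\begin{equation}\label{pencil}
p=a+\sum_{i=1}^n b_i\,t\,c_i,\qquad a\in M_m(R),\quad b_i\in R^{m\times1},\quad c_i\in R^{1\times m}.
\end{equation}
Write $J_\Sigma=R(1-d)$ with $d$ idempotent. In $R_\Sigma$ we have $t=(1-d)t_0+dt$. So, after changing $a$, we may assume that $b_i=b_id$ for all $i$.

Let $C$ be the $(m+n)\times m$ matrix obtained by writing the rows $c_1,\dots,c_n$ below $a$. Let
\[
Z=\{(v,z)\in R^{1\times m}\times R^{1\times n}\mid (v,z)C=0\}.
\]
This left $R$-module is generated by the rows of $I-CC^+$.

\smallskip
\emph{Lowering $n$.} Suppose that some nonzero $\lambda\in K^n$ satisfies $\sum\lambda_ivb_i=0$ for all $(v,z)\in Z$. We may assume $\lambda_n=1$. Replace $b_n$ by $\sum\lambda_ib_i$, and $c_i$ by $c_i-\lambda_ic_n$ for $i<n$. This changes neither $p$ nor the set of rows $v$ occurring in $Z$. Now $Z$ annihilates the column $B$ consisting of $b_n$ followed by $n$ zeros. Hence $B=Cg$ for $g=C^+B$. That is,
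\[
ag=b_n,\qquad c_ig=0\quad(1\le i\le n).
\]
It follows that $pg=b_n$ and $(gtc_n)^2=0$. So $I-gtc_n$ is invertible, and
\[
p\,(I-gtc_n)=a+\sum_{i=1}^{n-1}b_i\,t\,c_i .
\]
After finitely many such reductions we may assume that no such $\lambda$ exists.

Let $\rho_1,\dots,\rho_{m+n}$ be the rows of $I-CC^+$, and put $\rho=\sum s_j\rho_j=(v',z')$. Since $s_j^*\rho=\rho_j$, the single row $\rho$ generates $Z$. Consequently the constants
\[
\varphi_i=v'b_i=\varphi_id\qquad(1\le i\le n)
\]
are linearly independent over $K$.

\smallskip
\emph{Choosing $\ell$.} Let $y$ witness the freeness of $\beta$, so that $\beta y=1$ and $dy=y$. The elements $f_j=ys_js_j^*\beta d$, for $0\le j\le n$, are pairwise orthogonal idempotents. We claim that for some $\ell\le n$ the elements $\varphi_i(d-f_\ell)$ are still linearly independent. If not, then for each $j$ the span of the $\varphi_i$ contains a nonzero $\chi_j$ with $\chi_j=\chi_jf_j$. By orthogonality $\chi_0,\dots,\chi_n$ are linearly independent, which is impossible in a space of dimension $n$.

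Fix such an $\ell$, and put $d'=d-f_\ell$. Then $J_\Sigma d'=0$ and $s_\ell^*\beta d'=0$.

\smallskip
\emph{Choosing $v$.} For $h\in R$, let $(v,z)$ be the $m\times(m+n)$ matrix obtained from $C^+$ by adding $hs_k\rho$ to its $k$-th row, for $1\le k\le m$. Put $\pi=C^+C$. Whatever $h$ is,
\begin{equation}\label{vz}
(v,z)\,C=\pi,\qquad C\pi=C.
\end{equation}
The $k$-th entry of the column $vb_i$ has the form
\[
\beta_{ki}=\psi_{ki}+h\,s_k\varphi_i,
\]
where $\psi_{ki}$ does not depend on $h$. The $mn$ constants $s_k\varphi_id'$ are linearly independent, as one sees by multiplying on the left by the $s_k^*$. Since $R$ is rich, we can choose $h$ and constants $y_{ki}\in d'R$ such that
\[
\beta_{ki}\,y_{lj}=\delta_{kl}\delta_{ij}.
\]

Let $\Sigma'$ consist of $\Sigma$ and the equations $\beta_{ki}t=z_{ki}$. Since $J_\Sigma y_{ki}=0$, the constant
\[
t_0+\sum_{k,i}y_{ki}(z_{ki}-\beta_{ki}t_0)
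\]
solves $\Sigma'$. So $\Sigma'$ is a condition. The constant
\[
y'=ys_\ell-\sum_{k,i}y_{ki}\beta_{ki}\,ys_\ell
\]
is killed on the left by $J_\Sigma$ and by every $\beta_{ki}$, and $s_\ell^*\beta y'=1$. This proves (1).

Over $R_{\Sigma'}$ the column $vb_it$ is the $i$-th column of $z$. Therefore $vp=(v,z)C=\pi$ by \eqref{vz}. Finally $C\pi=C$ gives $p\pi=p$, which proves (2).
\end{proof}

In the situation of Lemma~\ref{key} we have $pvp=p$. Hence
\begin{equation}\label{quasi}
uqu=u\ \text{ in } R_{\Sigma'},\qquad\text{where $q$ is the $(1,1)$ entry of $QvP$.}
\end{equation}
Moreover, for every quotient $T$ of $R_{\Sigma'}$, the kernel of $p$ on the columns $T^m$ is $(I-\pi)T^m$. So this module is isomorphic to the right annihilator of $u$ in $T$.

\begin{proposition}\label{twoprop}
Every countable rich $K$-algebra $R$ embeds in a purely infinite simple regular $K$-algebra $T$ which is generated as a ring by two elements. If $K$ is finite and $R$ is computable, then $T$ can be taken computable.
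\end{proposition}

\begin{proof}
Put $x=e_2^*$. List the elements $r_1,r_2,\dots$ of $R$. List effectively the elements $u_1,u_2,\dots$ of the free ring $\Z\langle x,t\rangle$, and view them in $R\langle t\rangle$. We build an increasing chain of conditions, each with a distinguished free constant $\beta$.

We start from the condition $\{xt=e_1^*\}$, which has the solution $e_2e_1^*$. The constant $\beta=e_1^*$ is free for it, with witness $e_1$. At stage $k$ we first apply Lemma~\ref{key} to $u_k$, and then apply \eqref{store} to $r_k$. Each time we replace $\beta$ by the new free constant.

Let $T$ be the quotient of $R\langle t\rangle$ by all the equations so obtained. Each $R_\Sigma$ retracts onto $R$, so $R$ embeds in $T$. In $T$ we have $s_j^*=xtx^j$. Hence every distinguished constant $\beta$ is a monomial in $x$ and $t$, and so is every $r_k=s_0^*\beta t$. Thus $x$ and $t$ generate $T$ as a ring. Every element of $T$ is then the image of some $u_k$, and \eqref{quasi} shows that $T$ is regular.

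Let $0\ne u\in T$, and write $uT=fT$ with $f$ idempotent. This right ideal is the right annihilator of $1-f$. So it is isomorphic to $(I-\pi)T^m$ for some idempotent $\pi\in M_m(R)$. The matrix $I-\pi$ has a nonzero entry $\varphi$, and $h\varphi y=1$ for some $h,y\in R$. Therefore $(I-\pi)T^m$, and with it $uT$, maps onto $T$ as a right module. Since $uT$ is a direct summand of $T$, this map is left multiplication by some $a\in T$. Thus $aub=1$ for some $b$. As $e_1^*e_2=0$, the ring $T$ is not a division ring. So $T$ is purely infinite simple.

Suppose that $K$ is finite and $R$ is computable. Linear dependence in $R$ can then be tested. Each choice made in Lemma~\ref{key} is a choice of finitely many constants subject to checkable equations, so it can be made by a search. Hence $T$ is recursively presented, and \eqref{kuz} applies.
\end{proof}

Propositions~\ref{richprop} and \ref{twoprop} together give our first theorem.

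\begin{theorem}\label{twogen}
Let $K$ be a countable field. Every countable $K$-algebra embeds in a purely infinite simple von Neumann regular $K$-algebra which is generated as a ring by two elements.
\end{theorem}

The hypothesis on the field cannot be removed, even if generation is understood in the sense of $K$-algebras. Let $a$ be an element of a regular algebra of countable dimension over an uncountable field. The right annihilators of the elements $a-\lambda$ are independent, and so are their left annihilators. Hence $a-\lambda$ is invertible for all but countably many scalars $\lambda$. The inverses are linearly dependent, so $a$ is algebraic. Over such a field, then, not even the polynomial ring embeds in a finitely generated regular algebra.

We now come to the main result.

\begin{theorem}\label{main}
Let $K$ be a finite field, and let $A$ be a finitely generated $K$-algebra. The following are equivalent.

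(1) $A$ has a faithful module whose first-order theory is decidable.

(2) $A$ embeds in a purely infinite simple regular $K$-algebra which is generated by two elements and has solvable word problem.

(3) $A$ embeds in a recursively presented simple regular $K$-algebra.

(4) $A$ embeds in a computable regular $K$-algebra.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). By Proposition~\ref{richprop}, $A$ embeds in a computable rich algebra. Now apply Proposition~\ref{twoprop}.

\medskip
(2) $\Rightarrow$ (3). The set of all relations between the two generators is recursive.

\medskip
(3) $\Rightarrow$ (4). This follows from \eqref{kuz}.

\medskip
(4) $\Rightarrow$ (1). Let $A\subseteq R$ with $R$ computable and regular, and regard $R$ as a faithful left $A$-module. Quasi-inverses of matrices over $R$ can be found by a search. The pp subspace with formula $(B,C)$ is the kernel of the matrix $H=(I-CC^+)B$, and this kernel is the image of $I-H^+H$. So it is contained in the kernel of a second matrix $H'$ if and only if $H'(I-H^+H)=0$, which can be tested. Thus $R$ is a decidable $A$-module, and $R^{(\N)}$ has decidable theory.
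\end{proof}

Condition (4) implies that $A$ has solvable word problem. To see that the converse fails, we show that two commuting pairs of one-sided inverses already rule out (1). Coding machines in modules is a familiar source of undecidability for the theory of \emph{all} modules over a ring \cite[Chapter 17]{P}. Grabowski \cite{Gr} coded Turing machines by operators in order to show that the vanishing of $\ell^2$-kernels is undecidable. We use the same general idea. The additional point is that our coding gives correct answers in \emph{every} module in which it is visible at all.

\begin{proposition}\label{machine}
Let $M$ be an abelian group with endomorphisms $x_1,y_1,x_2,y_2$. Suppose that $y_ix_i=1$, that $x_1,y_1$ commute with $x_2,y_2$, and that
\[
(1-x_1y_1)(1-x_2y_2)\ne0.
\]
Then no algorithm decides the inclusions between pp subgroups given by matrices over $\Z\langle x_1,y_1,x_2,y_2\rangle$.
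\end{proposition}

\begin{proof}
Let $X_0,X_1\subseteq\N$ be disjoint recursively enumerable sets which no recursive set separates. We use Conway's coding of register machines by fractions \cite{Con}. Given a finite list of positive fractions, one replaces a positive integer $n$ by $n\rho$, where $\rho$ is the first fraction in the list for which this is an integer. One stops when there is no such fraction. Apply the coding to a machine which enters one of two halting states on inputs from $X_0$ and the other on inputs from $X_1$, and assign the prime $3$ to the second of these states. We obtain a list of fractions and a computable sequence $(n_e)$ with the following property. Started at $n_e$, the process stops at an integer prime to $3$ if $e\in X_0$, and at a multiple of $3$ if $e\in X_1$. Multiply all the fractions by a prime $\ell\ne3$ that occurs in none of them. This preserves the property, and $\ell$ now counts the steps.

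Let $P$ be a common multiple of $3$ and the denominators. The fraction applied to $n$ depends only on the residue $r\in\{0,\dots,P-1\}$ of $n$ modulo $P$. Call it $\rho_r$, and call $r$ \emph{terminal} if there is none. For nonterminal $r$, the numbers $a_r=\rho_rP$ and $b_r=\rho_rr$ are integers, and $a_r\ge1$.

Consider the two-counter machine with a state $\mathsf A$ and a state $\mathsf B_r$ for each nonterminal $r$, whose moves are as follows.
\[
\begin{array}{lll}
(\mathsf A,i,j)\mapsto(\mathsf A,i-P,j+1)&\text{if } i\ge P,&\qquad x_2\,y_1^P\\[2pt]
(\mathsf A,r,j)\mapsto(\mathsf B_r,b_r,j)&\text{if $r<P$ is nonterminal},&\qquad x_1^{b_r}p_1\,y_1^r\\[2pt]
(\mathsf B_r,i,j)\mapsto(\mathsf B_r,i+a_r,j-1)&\text{if } j\ge1,&\qquad x_1^{a_r}y_2\\[2pt]
(\mathsf B_r,i,0)\mapsto(\mathsf A,i,0),&&\qquad p_2
\end{array}
\]
The last column, in which $p_i=1-x_iy_i$, will be used shortly. The halting configurations are the $(\mathsf A,r,j)$ with $r$ terminal. We call such a configuration \emph{accepting} if $3\mid r$. The run from $c_e=(\mathsf A,n_e,0)$ follows the process above. So it halts in a nonaccepting configuration if $e\in X_0$, and in an accepting one if $e\in X_1$.

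Give $(\mathsf A,i,j)$ the value $i+Pj$, and give $(\mathsf B_r,i,j)$ the value $i+a_rj$. A move of the second type multiplies the value by $\rho_r$, and so raises its $\ell$-adic valuation by one if the value is positive. The other moves preserve the value. Only finitely many configurations have a given value. Therefore \emph{only finitely many configurations lead to a given configuration of positive value}.

Let $s$ be the number of states, and consider $s\times s$ matrices acting on $M^s$. For configurations $c=(\sigma,i,j)$ and $c'=(\sigma',i',j')$, let $E_{c,c'}$ be the matrix with the single entry
\[
x_1^ix_2^j\,p_1p_2\,y_1^{i'}y_2^{j'}
\]
in position $(\sigma,\sigma')$. These matrices multiply as matrix units, and they are nonzero because $p_1p_2\ne0$. For each move, put the operator in the last column in position (new state, old state), and let $a$ be the sum of the resulting matrices. Writing $c^+$ for the successor of $c$, we have
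\[
aE_{c,c'}=E_{c^+,c'},\qquad E_{c',c}\,a=\sum_{d^+=c}E_{c',d},
\]
where the first product is $0$ if $c$ is halting. Let $w$ have the single entry $\sum x_1^rp_1y_1^r$ in position $(\mathsf A,\mathsf A)$, the sum being over the terminal $r$ divisible by $3$. Then $wE_{c,c'}=E_{c,c'}$ and $E_{c',c}w=E_{c',c}$ when $c$ is accepting, and both products are $0$ otherwise.

Put $\varepsilon=E_{c_e,c_e}$, and consider the inclusion of pp subgroups
\begin{equation}\label{test}
\varepsilon M^s\subseteq\{(1-a)v\mid v\in M^s,\ wv=0\}.
\end{equation}
Suppose that $e\in X_0$. Let $F=\sum E_{c,c_e}$, summed over the configurations $c$ in the run from $c_e$. Then $(1-a)F=\varepsilon$ and $wF=0$, so \eqref{test} holds.

Suppose that $e\in X_1$, and let $h$ be the accepting configuration in which the run ends. Let $H=\sum E_{c_e,d}$, summed over the finitely many $d$ which lead to $h$, including $h$ itself. Then
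\[
H\varepsilon=\varepsilon,\qquad H(1-a)=E_{c_e,h}=E_{c_e,h}\,w.
\]
So $H$ kills the right side of \eqref{test} and fixes the left side, which is nonzero. Hence \eqref{test} fails.

An algorithm for \eqref{test} would therefore separate $X_0$ from $X_1$.
\end{proof}

\begin{corollary}\label{BHfails}
Let $K$ be a finite field. The algebra $L_K(1,2)\otimes_K L_K(1,2)$ is finitely presented and simple, and it has solvable word problem. However, it has no nonzero decidable module. It embeds in no computable regular algebra, and in no recursively presented simple regular algebra.
\end{corollary}

\begin{proof}
Since $L_K(1,2)$ is finitely presented and central simple, so is its tensor square, and \eqref{kuz} solves the word problem. Every nonzero module is faithful. Apply Proposition~\ref{machine} with $x_i,y_i$ the copies of $e_1,e_1^*$ in the two factors, and then apply Theorem~\ref{main}.
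\end{proof}

For tensor products of Leavitt path algebras, the conditions of Theorem~\ref{main} can be read off from the graphs.

\begin{corollary}\label{tensor}
Let $K$ be a finite field, and let $E_1,\dots,E_k$ be nonempty finite graphs. Then $A=L_K(E_1)\otimes\dots\otimes L_K(E_k)$ satisfies the conditions of Theorem~\ref{main} if and only if at most one of the graphs has a cycle with an exit.
\end{corollary}

\begin{proof}
Suppose that, for $i=1,2$, the graph $E_i$ has a cycle $c_i$ with an exit. Base $c_i$ at the source $v_i$ of the exit. Then $c_i^*c_i=v_i\ne c_ic_i^*$. If $M$ is a faithful $A$-module, then $(v_1\otimes v_2\otimes1\otimes\dots\otimes 1)M$ is a pp subspace of $M$. The operators $c_i,c_i^*$ on this subspace satisfy the hypotheses of Proposition~\ref{machine}. So $M$ is not decidable.

Conversely, suppose that no cycle in $E_2,\dots,E_k$ has an exit. By \cite{AAS}, the algebras of these graphs are finite direct sums of matrix rings over $K$ and over $K[X,X^{-1}]$. Hence $A$ embeds in a matrix ring over $L_F(E_1)$, where $F=K(X_2,\dots,X_k)$. By \cite{BS}, the algebra $L_F(E_1)$ embeds in $L_F(1,2)$.

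Let $Q$ be obtained from $L_F(1,2)$ by universally inverting all square matrices over $F\langle e_1,e_2\rangle$ whose constant term is invertible. By \cite{AB}, the algebra $Q$ is regular, and its monoid of finitely generated projective modules is $\langle v\mid v=2v\rangle$. So $Q$ is simple and contains $L_F(1,2)$. Its definition is a recursive presentation over $K$, so $Q$ is computable by \eqref{kuz}. Matrix rings over $Q$ are computable and regular, and (4) follows.
\end{proof}

It is natural to ask whether the obstruction comes from regularity alone, or from regularity together with simplicity. A second look at the Two-Generator Construction shows that simplicity is essential in condition (3) of Theorem~\ref{main}.

\begin{theorem}\label{rp}
Let $K$ be a finite field. Every finitely generated, recursively presented $K$-algebra $A$ embeds in a two-generated, recursively presented regular $K$-algebra.
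\end{theorem}

\begin{proof}
Embed $A$ in a countable rich algebra $R$, which need not be computable. We repeat the proof of Proposition~\ref{twoprop}, keeping track of sizes.

The linearization \eqref{pencil} of $u_k$ can be carried out effectively over $\Z\langle x,t\rangle$. So $m$, the initial value $n_k$ of $n$, and the elementary operations used are computable from $k$. The rest of the proof of Lemma~\ref{key} multiplies $Q$ by at most $n_k$ matrices $I-gtc$ with $g,c$ constant, and it produces $\ell\le n_k$. Hence there is a computable number $N_k$ such that the quasi-inverse $q_k$ in \eqref{quasi} is a sum of at most $N_k$ products, each having at most $N_k$ factors from $R\cup\{t\}$.

At stage $k$ we now apply \eqref{store} to each of these constant factors, as well as to $r_k$. The length of $\beta$ as a monomial in $x,t$ is then bounded at every stage by a computable function of $k$. Consequently we can compute a finite nonempty set $B_k\subseteq\Z\langle x,t\rangle$, at least one of whose members is a quasi-inverse of $u_k$ in $T$.

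We need not know which member this is. For $b''=b+b'-bub'$ we have
\[
u-ub''u=(1-ub)\,u\,(1-b'u),
\]
so $b''$ is a quasi-inverse of $u$ as soon as one of $b,b'$ is. Combining the members of $B_k$ in this way, we compute $b_k\in\Z\langle x,t\rangle$ with $u_kb_ku_k=u_k$ in $T$.

Fix monomials in $x,t$ which represent in $T$ the elements of $K$ and the generators of $A$. Let $W$ be the quotient of $\Z\langle x,t\rangle$ by the following relations: all the $u_kb_ku_k=u_k$; the finitely many relations which make the first set of monomials a central copy of $K$; and the defining relations of $A$, written in the chosen monomials. Then $W$ is a recursively presented regular $K$-algebra. All these relations hold in $T$, so the embedding $A\to T$ factors through $W$. Hence $A$ embeds in $W$.
\end{proof}

We close by stating what is not proved here. We do not know whether the algebra in Theorem~\ref{rp} can be made finitely presented. By Corollary~\ref{BHfails}, it cannot in general be made both finitely presented and simple. Theorem~\ref{main} is proved for finite fields only, since our algorithms search through the scalar vectors $\lambda\in K^n$. Finally, the algebras of Theorem~\ref{twogen} are purely infinite, so the method does not produce stably finite overrings, and it does not settle the realization problem for regular rings.

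\end{document}
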